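\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Counterexamples in every codimension greater than one]{Trapped geodesics and stationary varifolds:\\ real-analytic counterexamples in every codimension greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 53C22, 49Q05, 53C42}
\keywords{Closed geodesics, trapped geodesics, isoperimetric inequalities, stationary varifolds, minimal foliations}

\begin{document}

\begin{abstract}
B.~White asked whether a compact $k$-convex Riemannian $n$-manifold that contains a nonzero stationary $k$-varifold must contain an integral one. He proved this for $k=n-1$, and Bangert and R\"ottgen disproved it for $k\le n-3$. We settle the remaining case $k=n-2$ and strengthen the counterexamples in the other cases. Whenever $1\le k\le n-2$, the ball $B^n$ has a real-analytic metric with strictly convex boundary that admits a nonzero stationary $k$-varifold, but no nonzero stationary rectifiable varifold of any positive dimension. In particular, a strictly convex three-ball can contain a complete geodesic and no closed one, as Bangert and R\"ottgen expected. Moreover, every metric that satisfies the isoperimetric inequality for $k$-varifolds, $k\le n-2$, can be turned into a smooth counterexample by a $C^0$-small change in an arbitrarily small ball.
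\end{abstract}

\maketitle

\section{Introduction}

In a Riemannian two-disc with convex boundary, a geodesic that stays in the disc for all time forces the existence of a closed geodesic. This goes back to Birkhoff \cite[VI.10]{Birkhoff}. White \cite[Theorem 2.1, Remark 2.2]{White} found a counterpart for hypersurfaces: a compact, connected, mean convex manifold satisfies a linear isoperimetric inequality for hypersurfaces unless it contains a closed minimal hypersurface, smooth away from a set of codimension at least seven. For general $k$ he showed that the linear isoperimetric inequality for $k$-varifolds holds exactly if there is no nonzero stationary $k$-varifold \cite[Theorem 2.3]{White}. This led him to the following question \cite[Remark 2.8]{White}, in which $k$-convex means that the $k$ smallest principal curvatures of the boundary have nonnegative sum.

\vspace{1ex}
\noindent\emph{If a compact, $k$-convex Riemannian $n$-manifold contains a nonzero stationary $k$-varifold, does it contain one that is integral?}
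\vspace{1ex}

For $k=n-1$ the answer is yes, by White's theorem. Bangert and R\"ottgen \cite{BR} proved that it is no for $k\le n-3$. They constructed a metric on $B^4$, and on balls of higher dimension, with strictly convex boundary, a complete geodesic and no closed geodesic. Their examples for $k\geq 2$ are products of such balls with closed manifolds. They expected an example on $B^3$, but left this open, and with it the case of codimension two. We are not aware of a later solution. The same phenomenon was found for Reeb flows on $\R^{2m+1}$, $m\ge2$, by Geiges, R\"ottgen and Zehmisch \cite{GRZ}.

We prove that codimension one is the only case with a positive answer, even for real-analytic metrics on balls, and even if the conclusion is weakened considerably.

\begin{theorem}\label{thm:ball}
Let $1\le k\le n-2$. There is a real-analytic Riemannian metric on the closed ball $B^n$ with strictly convex boundary such that $B^n$ contains exactly one stationary $k$-varifold of mass one, but no nonzero stationary rectifiable varifold of any positive dimension.

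For $k=1$, and in particular on $B^3$, the complete nonconstant geodesics of this metric are exactly the leaves of an irrational linear foliation of an embedded two-torus. None of them is closed.
\end{theorem}

So these balls contain no closed geodesic, no stationary geodesic net and no closed minimal submanifold of positive dimension. Excluding closed geodesics alone would not give this: Lam \cite{Lam} has recently constructed a strictly convex ball without trapped geodesics that contains a closed minimal surface.

Theorem \ref{thm:ball} follows from a local construction that applies to every manifold satisfying the isoperimetric inequality.

\begin{theorem}\label{thm:main}
Let $1\le j\le k\le n-2$, and let $(N,g_0)$ be a smooth compact Riemannian $n$-manifold with boundary that contains no nonzero stationary $j$-varifold. Let $U$ be a nonempty open subset of the interior of $N$. Then there are smooth metrics $g$, equal to $g_0$ outside $U$ and arbitrarily $C^0$-close to $g_0$, with the following properties.
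\begin{enumerate}[\upshape(a)]
\item There is exactly one stationary $k$-varifold of mass one in $(N,g)$. Its weight is a smooth positive measure on an embedded $(k+1)$-torus $T\subset U$, and it is tangent to a foliation of $T$ by dense minimal leaves.
\item For $l\ge j$ there is no nonzero stationary rectifiable $l$-varifold in $(N,g)$. For $l>k$ there is no nonzero stationary $l$-varifold at all.
\item There are compact embedded minimal $k$-discs $D_i$ and closed embedded $k$-tori $M_i$ in $(N,g)$ such that
\[
\frac{\on{vol}_k(D_i)}{\on{vol}_{k-1}(\partial D_i)}\to\infty,\qquad \on{vol}_k(M_i)\to\infty,\qquad \int_{M_i}|\vec H|\to0 ,
\]
where $\vec H$ is the mean curvature vector.
\end{enumerate}
If $N$ is a smooth domain in a real-analytic manifold, then $g$ can be chosen as a $C^\infty$-limit of real-analytic metrics that satisfy \textup{(a)--(c)} as well.
\end{theorem}

One cannot replace $C^0$ by $C^1$ here, see Remark \ref{rmk:C1}.

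Let us describe the idea. As in \cite{BR} and \cite{GRZ}, we combine an irrationally foliated torus with a monotone quantity that rules out recurrence elsewhere. In \cite{BR} this quantity comes from a convex function, and the torus lies in one of its level spheres. In codimension two there is no room for that. We replace the gradient of the convex function by a vector field $X$ with $\Lie_Xg\ge0$. This field need not be a gradient, and its flow lines may enter and leave the region bounded by the torus. In a flow box of $X$ we write down a polynomial Hamiltonian in three degrees of freedom that has the required invariant set. A warped product gives a model for every $k$ and $n$. The model is almost flat, which allows us to insert it into a flow box in $N$. Finally, $\Lie_Xg$ degenerates only quadratically along the torus, which allows real-analytic approximation.

\tableofcontents

\section{Expanding Vector Fields}\label{sec:exp}

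We use the conventions of \cite[Appendix]{White}. Let $(N,g)$ be compact. An $l$-varifold $V$ in $N$ is a finite Borel measure on the bundle $G_l(N)$ of tangent $l$-planes, and its weight $\mu_V$ is its projection to $N$. It is stationary if
\[
\delta V(Z)=\int \on{div}_SZ\,dV(S)=0
\]
for all smooth vector fields $Z$ on $N$. No boundary condition is imposed on $Z$.

For a symmetric bilinear form $h$ and a plane $S$, let $\on{tr}_Sh$ be the trace of $h|_S$ with respect to $g$. Then
\begin{equation}\label{eq:div}
\on{div}_SZ=\tfrac12\on{tr}_S(\Lie_Zg),
\end{equation}
where $\Lie$ denotes the Lie derivative. We call $h$ \emph{$j$-positive} with respect to $g$ if $\on{tr}_Sh>0$ for all $j$-planes $S$. Such a form is $l$-positive for all $l\ge j$, as one sees by summing over the $j$-element subsets of an orthonormal basis of an $l$-plane.

The next lemma is a standard duality argument, of the kind used by Sullivan \cite{Sullivan} for currents.

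\begin{lemma}\label{lem:HB}
A compact Riemannian manifold $(N,g)$ contains no nonzero stationary $j$-varifold if and only if there is a smooth vector field $X$ such that $\Lie_Xg$ is everywhere $j$-positive.
\end{lemma}

\begin{proof}
If $X$ exists, then $\delta V(X)>0$ for every nonzero $j$-varifold $V$, by \eqref{eq:div}. If it does not, the functions $S\mapsto\on{div}_SZ$ form a linear subspace of $C^0(G_j(N))$ that misses the open convex cone of positive functions. By the Hahn--Banach theorem, some nonzero continuous functional vanishes on the subspace and is nonnegative on the cone. By the Riesz theorem this functional is a nonzero stationary $j$-varifold.
\end{proof}

\begin{remark}\label{rmk:C1}
For fixed $X$, the condition in Lemma \ref{lem:HB} is open in the $C^1$-topology on metrics. Hence metrics that are $C^1$-close to the metric $g_0$ of Theorem \ref{thm:main} have no nonzero stationary $k$-varifold.
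\end{remark}

\section{The Examples}\label{sec:example}

Fix $1\le j\le k\le n-2$. We will construct a metric $g$ and a vector field $X$ on $N$, an embedded $(k+1)$-torus $T$ in the interior of $N$, and a $k$-dimensional foliation $\F$ of $T$ with the following properties. We write $d_T$ for the distance from $T$.

\begin{enumerate}[(G1)]
\item There is a diffeomorphism $T\cong\R^{k+1}/\Z^{k+1}$ under which $T\F$ is the kernel of a constant one-form $\beta$ with rationally independent coefficients. Every leaf is isometric to $(\R\times\R^{k-1},\,dr^2+f(r)^2|dw|^2)$ for some positive function $f$ such that $f$ and $1/f$ are bounded.
\item The leaves are minimal in $(N,g)$ and orthogonal to $X$.
\item $\Lie_Xg$ is $j$-positive on $N\setminus T$.
\item There is $c>0$ with $\Lie_Xg\ge c\,d_T^2\,g$ near $T$. At each $x\in T$ the nullspace of $\Lie_Xg$ is $T_x\F$.
\end{enumerate}

We begin with the consequences for geodesics. Varifolds are treated in Section~\ref{sec:var}.

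\begin{proposition}\label{prop:geod}
Suppose \textup{(G1)--(G4)} hold with $j=k=1$. Then the unit speed geodesics $\gamma:\R\to N$ are exactly the arclength parametrizations of the leaves of $\F$. In particular, there is no closed geodesic.
\end{proposition}

\begin{proof}
By (G1) and (G2), the leaves are complete geodesics that are not closed. Conversely, let $\gamma:\R\to N$ be a unit speed geodesic. The function $u=g(X,\dot\gamma)$ is bounded and satisfies $u'=\frac12\Lie_Xg(\dot\gamma,\dot\gamma)\ge0$. Since $u''$ is bounded too, $u'$ tends to $0$ at $\pm\infty$. By (G3), (G4) and compactness, $\dot\gamma$ approaches the set of unit vectors tangent to $\F$ at both ends. These vectors are orthogonal to $X$, so $u$ tends to $0$ at both ends. Being monotone, $u$ vanishes identically. Hence $u'=0$, and $\dot\gamma$ is everywhere tangent to $\F$.
\end{proof}

The core of the construction is a metric on $D=[-3,3]^2\times\R$. We use coordinates $(t,y,\varphi)$ with dual momenta $(\tau,\eta,\xi)$, and we put
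\[
q=1-y^2,\qquad P=t^2-q,\qquad \Pi=\tfrac15t^5-\tfrac23t^3q+tq^2 .
\]
Thus $\{P=0\}$ is the cylinder over the unit circle, and $\partial_t\Pi=P^2$. For $\eps>0$ define $H$ by
\begin{equation}\label{eq:H}
\begin{aligned}
2H={}&(1-\eps t)\,\tau^2+(1-3\eps t)\,\eta^2+\bigl(1-\eps^2q-\eps^3(t^3+15\Pi)\bigr)\xi^2\\
&-2\eps y\,\tau\bigl(\xi+(4q-1)\eta\bigr)+\eps^2(q+8q^2+3t^2)\,\eta\xi .
\end{aligned}
\end{equation}
For small $\eps$ this quadratic form is positive definite on $D$. It is then dual to a real-analytic metric $\hat g$, which does not depend on $\varphi$ and tends uniformly to the euclidean metric as $\eps\to0$. Along $\{P=0\}$ we set
\[
\lambda=1+\eps t(4t^2-1),\qquad Y=\eps\lambda\,(-y\,\partial_t+t\,\partial_y)+(1-\eps^2\lambda t^2)\,\partial_\varphi .
\]
We abbreviate $\Lie_{\partial_t}$ by $\partial_t$; it acts by differentiating the coefficients.

\begin{lemma}\label{lem:three}
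There is $c_0>0$ such that the following holds for all small $\eps$. The integral curves of $Y$ are unit speed $\hat g$-geodesics orthogonal to $\partial_t$. On $D$ we have
\begin{equation}\label{eq:lower}
\partial_t\hat g\ge c_0\,\eps^3P^2\,\hat g ,
\end{equation}
and along $\{P=0\}$ the nullspace of $\partial_t\hat g$ is $\R Y$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:H} gives
\begin{equation}\label{eq:Ht}
-2H_t=\eps\bigl(\tau^2+3(\eta-\eps t\xi)^2+15\eps^2P^2\xi^2\bigr).
\end{equation}
Consider the surface $\Sigma=\{P=0,\ \tau=0,\ \eta=\eps t,\ \xi=1\}$ in $T^*D$. On $\Sigma$ we have $q=t^2$, $15\Pi=8t^5$ and $15\,\partial_q\Pi=20t^3$. Hence, on $\Sigma$, we get $H_t=H_\varphi=0$ and
\begin{align*}
H_\tau&=-\eps y\bigl(1+(4t^2-1)\eps t\bigr)=-\eps\lambda y,\\
H_\eta&=(1-3\eps t)\eps t+\eps^2(2t^2+4t^4)=\eps\lambda t,\\
H_\xi&=1-\eps^2t^2-\eps^3(t^3+8t^5)+\eps^3t(2t^2+4t^4)=1-\eps^2\lambda t^2,\\
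H_y&=-y\bigl(-\eps^2-20\eps^3t^3+\eps^3t(1+16t^2)\bigr)=\eps^2\lambda y .
\end{align*}
At points of $\Sigma$, Hamilton's equations therefore give
\[
\dot P=2tH_\tau+2yH_\eta=0,\qquad \dot\tau=\dot\xi=0,\qquad \dot\eta-\eps\dot t=-H_y-\eps H_\tau=0 .
\]
So $\Sigma$ is invariant under the geodesic flow. The vector dual to the covector $(0,\eps t,1)$ is $(H_\tau,H_\eta,H_\xi)=Y$. Thus the integral curves of $Y$ are geodesics, $\hat g(Y,\partial_t)=\tau=0$, and $\hat g(Y,Y)=\eps tH_\eta+H_\xi=1$.

If a vector $v$ is dual to $(\tau,\eta,\xi)$, then $(\partial_t\hat g)(v,v)=-2H_t(\tau,\eta,\xi)$, by the rule for differentiating an inverse matrix. Now \eqref{eq:Ht} identifies the nullspace along $\{P=0\}$. It also gives \eqref{eq:lower}, because $P$ is bounded on $D$ and $\eta^2\le2(\eta-\eps t\xi)^2+2\xi^2$ for $\eps\le1/3$.
\end{proof}

Next we add coordinates $w\in\R^{k-1}$ and $z\in\R^{n-k-2}$ with $|z|<3$. Either group may be absent. With $\kappa=\eps^4$ we put
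\begin{equation}\label{eq:model}
g^*=e^{2\kappa t|z|^2}\Bigl(e^{-2(k-1)\kappa\Pi}\,\hat g+e^{2\kappa\Pi}|dw|^2+e^{2\kappa t}|dz|^2\Bigr).
\end{equation}
To have $g^*$ defined for all $t\in\R$, we replace $t$ in its coefficients by $\sigma(t)$, where $\sigma:\R\to(-3,3)$ is a fixed smooth function with $\sigma'>0$ and $\sigma(t)=t$ for $|t|\le2$. The coefficients do not depend on $(\varphi,w)\in\R^k$. So for every lattice $\Lambda\subset\R^k$ we obtain a metric $g^*$ on $\R\times W_\Lambda$, where
\[
W_\Lambda=\{|y|<3\}\times(\R^k/\Lambda)\times\{|z|<3\}.
\]
This metric is real-analytic for $|t|<2$. As $\eps\to0$, it converges to the flat product metric, uniformly on $\R\times W_\Lambda$ and uniformly in $\Lambda$. Let $T^*$ be the $(k+1)$-torus $\{P=0,\ z=0\}$, and let $\F^*$ be its foliation spanned by $Y$ and the $\partial_{w_i}$.

\begin{lemma}\label{lem:model}
For small $\eps$, the form $\partial_tg^*$ is positive definite outside $T^*$, and $(g^*,\partial_t,T^*,\F^*)$ satisfies \textup{(G2)} and \textup{(G4)}. There is a number $\alpha=\alpha(\eps)>0$ such that \textup{(G1)} holds whenever $2\pi\alpha$ and the $\varphi$-components of a basis of $\Lambda$ are rationally independent.
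\end{lemma}

\begin{proof}
Differentiating \eqref{eq:model} we find
\begin{align*}
\partial_tg^*=2\kappa|z|^2g^*+e^{2\kappa t|z|^2}\Bigl(&e^{-2(k-1)\kappa\Pi}\bigl(\partial_t\hat g-2(k-1)\kappa P^2\hat g\bigr)\\
&+2\kappa P^2e^{2\kappa\Pi}|dw|^2+2\kappa e^{2\kappa t}|dz|^2\Bigr).
\end{align*}
If $4(k-1)\eps\le c_0$, then \eqref{eq:lower} gives $\partial_t\hat g-2(k-1)\kappa P^2\hat g\ge\frac12\partial_t\hat g$. Hence $\partial_tg^*\ge c\,(P^2+|z|^2)g^*$ for some $c>0$, and along $T^*$ the nullspace is spanned by $Y$ and the $\partial_{w_i}$. Near $T^*$, the function $P^2+|z|^2$ is comparable to $d_{T^*}^2$. This proves (G4) and the positivity outside $T^*$. The substitution of $\sigma(t)$ for $t$ preserves the positivity, since $\sigma'>0$.

The submanifold $\{z=0\}$ is the fixed point set of the isometry $z\mapsto-z$, so it is totally geodesic. Its metric is the warped product $b+e^{2u}|dw|^2$, where $u=\kappa\Pi$ and $b=e^{-2(k-1)u}\hat g$. If $\gamma$ is a curve in the base with $b$-curvature vector $K$, then $\gamma\times\R^{k-1}$ has mean curvature vector
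\[
K-(k-1)(\on{grad}_bu)^\perp .
\]
This is $e^{2(k-1)u}$ times the curvature vector of $\gamma$ in the conformal metric $e^{2(k-1)u}b=\hat g$. By Lemma \ref{lem:three}, the leaves are minimal and orthogonal to $\partial_t$. So (G2) holds.

On $T^*$ write $(t,y)=(\cos s,\sin s)$. Then $T\F^*$ is the kernel of $d\varphi-\omega(s)\,ds$, where $\omega=(1-\eps^2\lambda t^2)/(\eps\lambda)$ is positive and $2\pi$-periodic. Let $\alpha$ be the mean value of $\omega$, and put $\tilde\varphi=\varphi-\int_0^s(\omega-\alpha)$. The coordinates $(s,\tilde\varphi,w)$ identify $T^*$ with $\R^{k+1}/(2\pi\Z\times\Lambda)$, and $T\F^*$ with the kernel of $\beta=d\tilde\varphi-\alpha\,ds$. The hypothesis on $\Lambda$ says that the values of $\beta$ on a basis of $2\pi\Z\times\Lambda$ are rationally independent. In particular, each leaf is an injectively immersed copy of $\gamma\times\R^{k-1}$, where $\gamma$ is an integral curve of $Y$ in $D$. Its metric has the form required in (G1), with $r$ the $b$-arclength of $\gamma$ and $f=e^{u\circ\gamma}$.
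\end{proof}

We now insert the model into $N$. We write $e$ for the euclidean metric and $|\cdot|$ for the corresponding operator norm of bilinear forms.

\begin{proposition}\label{prop:exist}
Under the hypotheses of Theorem \ref{thm:main} there are $g$, $X$, $T\subset U$ and $\F$ satisfying \textup{(G1)--(G4)}, with $g$ equal to $g_0$ outside $U$ and arbitrarily $C^0$-close to $g_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:HB} there is a vector field $X$ such that $\Lie_Xg_0$ is $j$-positive. It cannot vanish identically on $U$. After multiplying $X$ by a positive constant, we find $p\in U$ with $|X(p)|=1$. Choose coordinates $(t,x)\in\R\times\R^{n-1}$ centered at $p$ such that $X=\partial_t$ and $g_0(p)=e$. Regard $h_0=(\partial_tg_0)(p)$ as a form with constant coefficients. By compactness of the Grassmannian, every sufficiently small $a\in(0,\frac12)$ has the following property:
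\begin{equation}\label{eq:open}
\text{if $|b-e|\le a$ and $|h-h_0|\le a$, then $h$ is $j$-positive with respect to $b$.}
\end{equation}
Fix such an $a$. Choose $\ell\in(0,1)$ such that the box $Q=\{|t|\le2\ell,\ |x|\le\ell\}$ lies in $U$, and
\[
|g_0-e|\le a,\qquad |\partial_tg_0-h_0|\le a/2\qquad\text{on }Q.
\]
Then choose a ball $B'\subset\{|x|<\ell\}$ around $0$ on which $|g_0(0,x)-e|\le a\ell/4$.

We place the model over $B'$. Fix a small $\eps$, and a lattice $\Lambda_0\subset\R^k$ with a basis whose $\varphi$-components are rationally independent. For all but countably many $R>0$, the lattice $\Lambda=R\Lambda_0$ satisfies the condition in Lemma \ref{lem:model}. For large $R$, Lemma \ref{lem:embed} in the appendix gives an embedding $\iota:W_\Lambda\to\R^{n-1}$ with bounded image such that $\iota^*e$ is as close to the flat metric as we wish. For small $\rho\in(0,\ell)$, the map
\[
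\Psi:\R\times W_\Lambda\to\R\times\R^{n-1},\qquad \Psi(t,v)=(\rho t,\rho\,\iota(v)),
\]
is a diffeomorphism onto $\R\times\Omega$ for some open set $\Omega\subset B'$. Put
\[
g_1=\rho^2\,\Psi_*g^*,\qquad T=\Psi(T^*),\qquad \F=\Psi(\F^*).
\]
The supremum of $|g_1-e|$ does not depend on $\rho$, and we can make these choices so that $|g_1-e|\le a\ell/4$ on $\R\times\Omega$. By Lemma \ref{lem:model}, $(g_1,X,T,\F)$ satisfies (G1), (G2) and (G4), and $\partial_tg_1$ is positive definite outside $T$. Note that $T\subset(-\ell,\ell)\times\Omega$.

Choose $\chi\in C^\infty_c(\Omega,[0,1])$ equal to $1$ near the projection of $T$. Choose $\zeta\in C^\infty_c((-2\ell,2\ell),[0,1])$ equal to $1$ on $[-\ell,\ell]$, with $t\zeta'(t)\le0$. Define $g=g_0$ outside $Q$, and
\[
g=(1-\chi\zeta)\,g_0+\chi\zeta\,g_1\qquad\text{on }Q.
\]
On $Q$ we have $|g-e|\le a$ and $|g-g_0|\le2a$. Near $T$ we have $g=g_1$, so only (G3) on $Q\setminus T$ remains to be checked. We compute
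\begin{equation}\label{eq:glue}
\partial_tg=(1-\chi\zeta)\,\partial_tg_0+\chi\zeta\,\partial_tg_1+\chi\cdot(-t\zeta')\,\frac{g_0-g_1}{t}.
\end{equation}
The last term occurs only for $\ell\le|t|\le2\ell$ and $x\in\Omega$. There,
\[
\Bigl|\frac{g_0-g_1}{t}-h_0\Bigr|\le\Bigl|\frac{g_0(t,x)-g_0(0,x)}{t}-h_0\Bigr|+\frac{|g_0(0,x)-g_1(t,x)|}{\ell}\le\frac a2+\frac a2 .
\]
By \eqref{eq:open}, the forms $\partial_tg_0$ and $(g_0-g_1)/t$ are $j$-positive with respect to $g$ wherever they occur in \eqref{eq:glue}. Outside $T$ the same holds for the positive definite form $\partial_tg_1$. The three coefficients are nonnegative, and the first two add up to $1$. This proves (G3).
\end{proof}

\section{White's Question in Every Codimension Greater Than One}\label{sec:var}

We now show that (G1)--(G4) imply the assertions about varifolds.

\begin{proposition}\label{prop:var}
If $N$ is compact and \textup{(G1)--(G4)} hold, then $(N,g)$ has properties \textup{(a)--(c)} of Theorem \ref{thm:main}.
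\end{proposition}

Steps 1 and 2 of the proof follow the strategy of \cite{BR}: one test field confines the varifold to the foliation, and unique ergodicity determines its weight. Steps 3 and 4 are needed for dimensions $l<k$. They show that no single leaf carries mass, and deduce that the density vanishes everywhere. Step 5 proves (c).

\begin{proof}
Let $V$ be a stationary $l$-varifold with $l\ge j$.

\vspace{1ex}
{\bfseries Step 1:} $V$ is supported in $\{S\subset T_x\F\mid x\in T\}$.

\noindent By (G3) and (G4), the function $S\mapsto\on{tr}_S(\Lie_Xg)$ on $G_l(N)$ is nonnegative and vanishes exactly on this set. Its integral with respect to $V$ is $2\delta V(X)=0$. This proves the claim. In particular, $V=0$ if $l>k$.

\vspace{1ex}
{\bfseries Step 2:} Proof of (a).

\noindent By Step 1 we need only consider $k$-varifolds supported in $\{T_x\F\mid x\in T\}$. Such a varifold is determined by its weight $\mu$, a measure on $T$. In the coordinates of (G1), let $E_1,\dots,E_k$ be constant vector fields spanning $\ker\beta$, and put $\psi=|E_1\wedge\dots\wedge E_k|_g$. Let $Z$ be a vector field on $N$, and let $\sum Z^iE_i$ be the orthogonal projection of $Z|_T$ to $T\F$. Since the leaves are minimal, the normal part of $Z$ does not contribute to the divergence along them. Hence
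\[
\on{div}_{T\F}Z=\psi^{-1}\sum_{i=1}^kE_i(\psi Z^i).
\]
The functions $\psi Z^i\in C^\infty(T)$ can be prescribed freely. So the varifold is stationary if and only if $\int E_i(u)\,\psi^{-1}d\mu=0$ for all $u\in C^\infty(T)$ and all $i$. This means that $\psi^{-1}\mu$ is invariant under the flows of the $E_i$. These flows generate a dense group of translations of $T$. Thus stationarity is equivalent to $\psi^{-1}\mu$ being a multiple of Haar measure, which proves (a).

\vspace{1ex}
{\bfseries Step 3:} $\mu_V(L)=0$ for every leaf $L$.

\noindent Cover $T$ by coordinate cubes $O$ in the interior of $N$ in which $T\cap O$ is a coordinate subspace and the plaques of $\F$ are the level sets in $T\cap O$ of a coordinate function $\vartheta$. Let $Z$ have compact support in $O$, and let $u\in C^\infty(\R)$. By Step 1, $d\vartheta$ vanishes on $V$-almost every plane over $O$. Hence
\[
0=\delta V\bigl(u(\vartheta)Z\bigr)=\int u(\vartheta)\,\on{div}_SZ\,dV(S).
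\]
So the push-forward under $\vartheta$ of the signed measure $(\on{div}_SZ)\,V$ is zero. It follows that
\begin{equation}\label{eq:slice}
\text{for each Borel set $A\subset\R$, the part of $V$ over $\vartheta^{-1}(A)$ is stationary in $O$.}
\end{equation}

Regard the part $V_L$ of $V$ over $L$ as a varifold of finite mass in the Riemannian manifold $L=(\R\times\R^{k-1},g_L)$, where $g_L=dr^2+f(r)^2|dw|^2$. A compactly supported vector field on $L$ is a finite sum of fields with compact support in single plaques. Each of these extends to a field with compact support in the corresponding cube $O$, and the divergences in $L$ and in $N$ agree on planes tangent to $L$. Applying \eqref{eq:slice} to one-point sets $A$, we see that $\int\on{div}_SZ\,dV_L=0$ for all compactly supported fields $Z$ on $L$.

Now let $Z$ be a field on $L$ with $|Z|\le C|(r,w)|$ and with $\on{div}_SZ\ge0$ for $V_L$-almost all $S$. Since $g_L$ is uniformly equivalent to the euclidean metric, there are cutoff functions $0\le\chi_R\le1$ that equal $1$ for $|(r,w)|\le R$, vanish for $|(r,w)|\ge2R$, and satisfy $|d\chi_R|\le C/R$. Testing with $\chi_RZ$ gives
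\[
\int\chi_R\,\on{div}_SZ\,dV_L\le C'\mu_{V_L}\bigl(\{|(r,w)|\ge R\}\bigr)\longrightarrow0\qquad(R\to\infty).
\]
Hence $\on{div}_SZ=0$ for $V_L$-almost all $S$.

We apply this first to $Z=\sum w_i\partial_{w_i}$, for which $\Lie_Zg_L=2f^2|dw|^2$. It shows that $V_L$-almost every $S$ lies in $\ker dw$, and so equals $\R\partial_r$. Then we apply it to $Z=r\partial_r$, whose divergence along $\R\partial_r$ is $1$. It follows that $V_L=0$.

\vspace{1ex}
{\bfseries Step 4:} Proof of (b).

\noindent Let $x\in T$, and take $O$ and $\vartheta$ as above with $x\in O$ and $\vartheta(x)=0$. The monotonicity formula holds for varifolds that need not be rectifiable, see \cite[\S\S4.4, 5.1]{Allard} and \cite[\S40]{Simon}. It provides $r_0,C>0$ such that every $l$-varifold $V'$ that is stationary in $O$ satisfies
\[
r^{-l}\mu_{V'}(B_r(x))\le C\mu_{V'}(O)\qquad\text{for }0<r<r_0 .
\]
By \eqref{eq:slice} we may take for $V'$ the part of $V$ over $\{|\vartheta|<a\}$, for any $a>0$. It agrees with $V$ near $x$, so
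\[
\limsup_{r\to0}\,r^{-l}\mu_V(B_r(x))\le C\mu_V\bigl(O\cap\{|\vartheta|<a\}\bigr).
\]
As $a\to0$, the right hand side tends to $C$ times the measure of the plaque through $x$. This is zero by Step 3. Thus the $l$-density of $\mu_V$ vanishes everywhere. A rectifiable $l$-varifold has positive $l$-density almost everywhere with respect to its weight \cite[\S15]{Simon}. So if $V$ is rectifiable, then $V=0$. With Step 1 this proves (b).

\vspace{1ex}
{\bfseries Step 5:} Proof of (c).

\noindent In one leaf, let $D_i=\{|(r,w)|\le i\}$. These are embedded minimal discs, and (G1) gives $\on{vol}_k(D_i)\ge c\,i^k$ and $\on{vol}_{k-1}(\partial D_i)\le C\,i^{k-1}$.

Regard $\beta$ as a vector in $\R^{k+1}$. By Dirichlet's approximation theorem there are primitive vectors $p_i\in\Z^{k+1}$ with $\on{dist}(p_i,\R\beta)\to0$. The line $\R\beta$ contains no nonzero integer vector, so $|p_i|\to\infty$. The subtorus $M_i=\{x\in T\mid p_i\cdot x\in\Z\}$ has euclidean volume $|p_i|$, and its $g$-volume is comparable to this. Consider the mean curvature vector in $(N,g)$, at $x\in T$, of the affine hyperplane of $T$ through $x$ with euclidean unit normal $\nu$. It depends smoothly on $(x,\nu)\in T\times S^k$, and it vanishes for $\nu=\pm\beta/|\beta|$ by (G2). Hence $|\vec H|\le C\on{dist}(p_i,\R\beta)/|p_i|$ on $M_i$, and $\int_{M_i}|\vec H|\to0$.
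\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ball} and \ref{thm:main}]
Propositions \ref{prop:exist} and \ref{prop:var} give the smooth part of Theorem \ref{thm:main}. Lemma \ref{lem:analytic} in the appendix supplies approximating real-analytic metrics that satisfy (G1)--(G4), and Proposition \ref{prop:var} applies to them as well.

For Theorem \ref{thm:ball}, let $(N,g_0)$ be the euclidean ball, let $j=1$, and let $U$ be a smaller concentric open ball. The position vector field shows that there is no nonzero stationary $1$-varifold for $g_0$. The metric $g$ is euclidean near the boundary, so the boundary is strictly convex for all real-analytic metrics close enough to $g$. The claims now follow from (a), (b) and Proposition \ref{prop:geod}.
\end{proof}

For $n\ge4$ the next statement is due to Bangert and R\"ottgen and answers a question of W.~Craig, see the introduction of \cite{GRZ}. We obtain it for $n=3$ as well.

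\begin{corollary}
For every $n\ge3$ there is a smooth metric on $\R^n$, euclidean outside a compact set and arbitrarily $C^0$-close to the euclidean metric, that has a bounded complete nonconstant geodesic but no closed geodesic.
\end{corollary}

\begin{proof}
Take the smooth metric $g$ of the preceding proof with $k=1$, and extend it by the euclidean metric. The function $|x|^2$ is strictly convex outside $B^n$, so its maximum on a closed geodesic could only be attained in $B^n$. Such a geodesic would therefore lie in $B^n$. Now apply Proposition \ref{prop:geod}.
\end{proof}

\begin{remark}
The product examples of \cite{BR} contain minimal submanifolds of unbounded volume whose boundaries have bounded volume. This too can be arranged for all $k\le n-2$. In Proposition \ref{prop:exist} take $\Lambda=R\Z^k$ with $2\pi\alpha/R$ irrational. The leaves are then dense cylinders $\R\times\mathbb{T}^{k-1}$, and the pieces $[-i,i]\times\mathbb{T}^{k-1}$ have the required property. Steps 1 and 2 apply unchanged. So \textup{(a)} still holds, and \textup{(b)} still holds for $l\ge k$.
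\end{remark}

\section{Appendix}

We prove the two auxiliary lemmas used above.

\begin{lemma}\label{lem:embed}
Let $\Lambda_0\subset\R^k$ be a lattice and let $\delta>0$. For all sufficiently large $R$ there is a smooth embedding $\iota:W_{R\Lambda_0}\to\R^{n-1}$ with bounded image such that $\iota^*e$ differs from the flat product metric by at most $\delta$.
\end{lemma}

\begin{proof}
By the theorem of Nash and Kuiper \cite{Nash,Kuiper}, a closed Riemannian $k$-manifold that embeds smoothly in $\R^{k+1}$ has an isometric $C^1$-embedding in $\R^{k+1}$. We apply this to the flat torus $\R^k/\Lambda_0$; for $k=1$ a round circle will do. Smoothing gives a smooth embedding $F$ such that $F^*e$ is within $\delta/2$ of the flat metric. Let $\nu$ be a unit normal field of $F$, and put
\[
E(y,\theta,z)=\bigl(F(\theta)+y\,\nu(\theta),\,z\bigr)\in\R^{k+1}\times\R^{n-k-2}.
\]
Along $y=0$ we have $E^*e=dy^2+F^*e+|dz|^2$. So for large $R$ the map $E$ embeds $\{|y|\le3/R,\ |z|\le3/R\}$, and there $E^*e$ is within $\delta$ of the flat metric. Now set $\iota(y,\theta,z)=R\,E(y/R,\theta/R,z/R)$.
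\end{proof}

For the second lemma we use the classical theory of real-analytic manifolds \cite{Cartan,Grauert}. Such a manifold embeds properly and analytically in a euclidean space. Hence smooth functions on a compact smooth domain are $C^\infty$-limits of analytic ones. Moreover, Cartan's Theorems A and B hold: the stalks of a coherent analytic sheaf are generated by global sections, and its first cohomology vanishes. Approximation with prescribed jets along a submanifold is a standard application of these results.

\begin{lemma}\label{lem:analytic}
Suppose $N$ is a smooth compact domain in a real-analytic manifold $N'$. Then the data in Proposition \ref{prop:exist} can be chosen such that $g$ is the $C^\infty$-limit of real-analytic metrics $g^{(i)}$ for which $(g^{(i)},X,T,\F)$ satisfies \textup{(G1)--(G4)}.
\end{lemma}

\begin{proof}
We first arrange that $T$ is an analytic submanifold and that $g$ is analytic near $T$. We may assume that $U$ lies in an analytic chart. Near $T$ we have $g=\rho^2\Psi_*g^*$, and $g^*$ is analytic near the analytic submanifold $T^*$. On a compact neighborhood of $T^*$, approximate the map $\Psi$ into $U$ in the $C^\infty$-topology by an analytic map $\Psi'$. Using a fixed cutoff function in the chart, we extend the restriction of $\Psi'\circ\Psi^{-1}$ to a neighborhood of $T$ to a diffeomorphism of $N$ that is supported in $U$ and close to the identity. We push $g$, $X$, $T$ and $\F$ forward by this diffeomorphism. The conclusions of Proposition \ref{prop:exist} persist. Now $T=\Psi'(T^*)$, and $g=\rho^2\Psi'_*g^*$ near $T$.

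Let $\mathcal S$ be the sheaf of analytic symmetric two-tensors on $N'$, and let $\mathcal I$ be the ideal sheaf of $T$. The sheaf $\mathcal I^3\mathcal S$ is coherent. The germ of $g$ along $T$ defines a global section of $\mathcal S/\mathcal I^3\mathcal S$. By Theorem B it lifts to a global analytic tensor $g'$. By Theorem A and compactness, finitely many global sections $h_1,\dots,h_m$ of $\mathcal I^3\mathcal S$ generate its stalks at all points of $N$. Near a point of $T$, the tensor $g-g'$ is an analytic combination of the $h_\nu$. Near any other point of $N$ it is a smooth combination, because there the $h_\nu$ span the fibres. A partition of unity gives
\[
g=g'+\sum_{\nu=1}^mu_\nu h_\nu,\qquad u_\nu\in C^\infty(N).
\]
Choose analytic functions $u_\nu^{(i)}\to u_\nu$ in $C^\infty(N)$, and put $g^{(i)}=g'+\sum u^{(i)}_\nu h_\nu$. These are analytic metrics on $N$ for large $i$, and they converge to $g$.

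The $h_\nu$ vanish to third order along $T$. So $g^{(i)}$ and $g$ have the same two-jet along $T$. This preserves (G1), (G2) and the nullspace in (G4). It also gives
\[
|\Lie_Xg^{(i)}-\Lie_Xg|\le\delta_i\,d_T^2\quad\text{on }N,\qquad\text{with }\delta_i\to0 .
\]
Hence, for large $i$, the inequality in (G4) holds for $g^{(i)}$, with a smaller constant, on an open neighborhood of $T$ that does not depend on $i$. This implies (G3) in that neighborhood. On its compact complement, (G3) holds for large $i$ because $j$-positivity is an open condition.
\end{proof}

\end{document}
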